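\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title{Sharp rates for robust and least squares estimation\\ of a change plane in growing dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the rates of estimation in the canonical change plane model with $n$ observations, $p$ covariates and an $s$-sparse normal vector. Under the wedge assumption of Mukherjee, Banerjee and Ritov, the minimax Euclidean error is of order $(s/n)\log(e\max(n,p)/s)$. If the wedge inequality is two-sided, as it is for every isotropic log-concave design, the rate is $(s/n)\log(ep/s)$, which is $p/n$ without sparsity. The Huber estimator attains both rates, with exponential tails and without knowledge of $s$. We then settle whether least squares is suboptimal under heavy tailed errors. For a Gaussian design it is rate optimal if and only if the errors have a finite moment of order $3/2$, and we find its exact rate for power tails below that threshold. Under the wedge assumption alone it loses a polynomial factor for every power tail, and we find that rate as well.
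\end{abstract}

\section{Introduction}

A change plane model describes a population that an unknown hyperplane divides into two groups with different mean responses. In the canonical version one observes $n$ independent copies of $(X,Y)$, where
\begin{equation}\label{model}
Y=\alpha_0\one\{X^\top d_0\le0\}+\beta_0\one\{X^\top d_0>0\}+\xi .
\end{equation}
Here $d_0\in\R^p$ is a unit vector with at most $s$ nonzero entries, and $\xi$ is symmetric and independent of $X$. The choice $s=p$ gives the unrestricted model. For fixed $p$ the plane can be estimated at rate $1/n$; see \cite{Kang} for the limit theory. We study how the error depends on $p$, $s$ and the tail of $\xi$. For $1\le m\le p$ put
\[
V_m=m\log(ep/m),\qquad W_m=m\log\big(e(n\vee p)/m\big).
\]

Mukherjee, Banerjee and Ritov \cite{MBR} studied \eqref{model} under a \emph{wedge assumption}: the mass between the true plane and any other is at least a multiple of the angle between them. They showed that Huber estimators have error $O_p((p/n)\log(n/p))$ when $p=o(n)$, and $O_p((V_s/n)\log(n/V_s))$ under sparsity. Their lower bound for the Euclidean error is $V_s/n$, which leaves a logarithmic gap in both regimes. Their lower bound $(p/n)\log(n/p)$ concerns the mass of the wedge, and uses a design that is not shown to satisfy the assumption. For least squares they obtained upper bounds that are larger by a factor of at least $\E\max_i|\xi_i|$. They concluded that least squares is suboptimal under heavy tails, but gave no lower bound for it in this model.

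We close these gaps. Table~\ref{tab} lists the rates, each with matching upper and lower bounds. We call a design \emph{regular} if the wedge inequality also holds in the reverse direction. The least squares entries refer to errors with
\begin{equation}\label{pareto}
\P(|\xi|>x)=(1+x^\gamma)^{-1},\qquad \gamma>1,
\end{equation}
as in \cite{MBR}. The number $\nu\in(0,1)$ solves $\nu\log(e/\nu)=W_s/n$; in particular $\nu=s/n$ when $p\le n$.

\begin{table}[h]\centering
\begin{tabular}{lcc}\toprule
&wedge assumption only&regular designs\\\midrule
minimax rate, attained by Huber&$W_s/n$&$V_s/n$\\
least squares, $\gamma>3/2$&$\nu^{1-1/\gamma}$&$V_s/n$\\
least squares, $\gamma=3/2$&$\nu^{1-1/\gamma}$&$(V_s/n)\log^2\big(e\min\{V_s,n/V_s\}\big)$\\
least squares, $1<\gamma<3/2$&$\nu^{1-1/\gamma}$&$\min\big\{V_s^{\frac1{2\gamma-2}}/n,\ (V_s/n)^{\frac{\gamma-1}{2-\gamma}}\big\}$\\\bottomrule
\end{tabular}
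\caption{Worst-case order of $\|\hat d-d_0\|$. When $s<p$, the least squares entries in the last column require sub-Gaussian covariates.}\label{tab}
\end{table}

Section~\ref{sec:huber} treats the Huber estimator and the minimax risk. The closest earlier results concern classification. Massart and N\'ed\'elec \cite{MN} proved that the logarithm in the Vapnik--Chervonenkis bound is needed for the misclassification probability under general designs; see also \cite{ZH,KL}. For isotropic log-concave designs, Balcan and Long \cite{BL} removed it for empirical risk minimization with noiseless labels. With noisy labels, the rate $p/n$ is known for specially constructed rules \cite{BL,Han} and for minimization over a net \cite{Zh}. Our bound holds for the exact minimizer, for all regular designs, and under unknown sparsity. We also show that without regularity the logarithm is needed even for the Euclidean error.

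Section~\ref{sec:ls} treats least squares. Han and Wellner \cite{HW} and Kuchibhotla and Patra \cite{KP} studied how moments of the errors affect least squares over general function classes. The threshold $3/2$ and the exact rates found here appear to be new. They show that the suboptimality asserted in \cite{MBR} holds in the worst case, but fails for Gaussian designs whenever the errors have finite variance. Section~\ref{sec:conc} concludes, and the appendices contain the proofs.

\section{Robust change plane estimation in growing dimensions}\label{sec:huber}

Let $h_d(x)=\one\{x^\top d>0\}$ and $\rho(d)=\P(h_d(X)\ne h_{d_0}(X))$. The norm $\|\cdot\|$ is Euclidean. As in \cite{MBR}, the levels $(\alpha_0,\beta_0)$ lie in a fixed compact set $\Omega\subset\{\alpha>\beta\}$. Put $\Delta=\alpha_0-\beta_0$.

\begin{assumption}[Wedge]\label{A}
For constants $q,c_w>0$, we have $q\le\P(X^\top d_0>0)\le1-q$ and $\rho(d)\ge c_w\|d-d_0\|$ for all unit vectors $d$.
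\end{assumption}

Up to the treatment of ties, this follows from the wedge assumption of \cite{MBR}. That assumption is imposed only in a fixed neighborhood of $d_0$, but the local inequality implies the global one, because the sets $\{h_d\ne h_{d_0}\}$ increase along arcs leaving $d_0$.

\begin{assumption}[Regularity]\label{B}
We have $\P(X^\top d_0=0)=0$ and, for a constant $L$, $\rho(d)\le L\|d-d_0\|$ for all unit vectors $d$.
\end{assumption}

Both assumptions hold with absolute constants for spherically symmetric designs without an atom at $0$. They also hold for isotropic log-concave designs, whose two-dimensional marginal densities are bounded below near the origin and decay exponentially \cite{LV}.

For a loss $\ell$, a parameter $\theta=(\alpha,\beta,d)$ and $f_\theta=\alpha(1-h_d)+\beta h_d$, let
\[
\mathcal L(\theta)=\sum_{i=1}^n\big[\ell(Y_i-f_\theta(X_i))-\ell(\xi_i)\big].
\]
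The subtracted terms do not affect minimizers. We minimize over $(\alpha,\beta)\in\Omega$ and unit vectors $d$ in two ways.
\begin{itemize}
\item The \emph{constrained} estimator is any minimizer of $\mathcal L$ subject to $\|d\|_0\le s$. For $s=p$ this is plain minimization.
\item The \emph{penalized} estimator is any minimizer of $\mathcal L(\theta)+\kappa U_{\|d\|_0}$, where $U$ is $V$ or $W$. It does not use $s$.
\end{itemize}
Constants $c,C,\kappa_0$ may depend on $\Omega$, $\Delta$, the loss, the error law and the constants in the assumptions, and $C$ also on $\kappa$. They never depend on $n$, $p$ or $s$.

\subsection{Rates of convergence}

\begin{theorem}\label{thm:huber}
Let $\ell$ be a Huber loss with a finite threshold, or the absolute value, and suppose that $0$ lies in the support of $\xi$. Let $1\le s\le p$ and $t\ge1$. The following hold with probability at least $1-Ce^{-t}$, for the constrained estimator and for the penalized estimator with $\kappa\ge\kappa_0$.
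\begin{enumerate}
\item[(a)] Under Assumption~\ref{A}, with $U=W$: $\quad c_w\|\hat d-d_0\|\le\rho(\hat d)\le C(W_s+t)/n$.
\item[(b)] Under Assumptions~\ref{A} and~\ref{B}, with $U=V$: $\quad\|\hat d-d_0\|\le C(V_s+t)/n$.
\end{enumerate}
\end{theorem}

No moment of $\xi$ is required. When $p\ge n$ we have $W_s=V_s$, so (a) already removes the factor $\log(n/V_s)$ of \cite{MBR} under their own assumption.

\paragraph{Proof idea:} Part (a) needs only a direct count of the partitions made by sparse planes. For (b) we must bound, without a logarithm, the number of observations that any plane near $d_0$ can move to the other side. A symmetric random perturbation of the plane keeps each such observation there with probability at least $1/2$. The supremum can therefore be replaced by an average over a ball. This device comes from PAC-Bayesian margin bounds \cite{LST}. The resulting bound controls the error of a net of only $e^{O(s)}$ points at each scale and on each support.

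\subsection{Minimax lower bounds}

\begin{theorem}\label{thm:minimax}
Suppose the levels are known, and let $\tilde d$ be any estimator.
\begin{enumerate}
\item[(a)] Let $4\le s\le p$ and $\xi\sim N(0,1)$. There are a design and an $s$-sparse $d_0$, satisfying Assumption~\ref{A} with absolute constants, such that
$\P\big(\|\tilde d-d_0\|\ge c\min\{1,W_s/n\}\big)\ge1/2$.
\item[(b)] Let $2\le s\le p$ and $X\sim N(0,I_p)$, with any error law. There is an $s$-sparse $d_0$ such that
$\P\big(\|\tilde d-d_0\|\ge c\min\{1,V_s/n\}\big)\ge1/2$.
\end{enumerate}
\end{theorem}

Part (b) is a routine extension of the Gaussian-error bound of \cite{MBR}. The new statement is (a).

\paragraph{Proof idea:} A Euclidean packing at one scale has only $e^{O(s)}$ points on a given support, so the usual application of Fano's inequality gives no logarithm. Instead we encode each of $2k\asymp s$ linear functionals of the parameter as the center of a short interval on which the mean is shifted. Each interval holds about $c\log(n/s)$ observations, too few to locate it. Kashin's theorem \cite{Ka} lets us choose the functionals so that any movement of the parameter moves a fixed fraction of the intervals. This gives the wedge inequality.

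\section{Least squares estimation under heavy tailed errors}\label{sec:ls}

In this section $\ell(x)=x^2/2$, the error law is fixed with $\E|\xi|<\infty$, and $p,s$ vary with $n\to\infty$ so that $V:=V_s=o(n)$. Equivalently, $W_s=o(n)$. The estimator is the constrained one unless we say otherwise.

\subsection{Regular designs}

When $s<p$ we need a tail condition on the covariates. It holds for centered Gaussian designs whose covariance eigenvalues stay bounded away from $0$ and $\infty$.

\begin{assumption}\label{C}
The density of $X^\top d_0$ is at most $L$, and for all unit vectors $v$,
\[
\E\Big[\exp\Big(\frac{(X^\top v)^2}{L^2(1\vee|X^\top d_0|)^2}\Big)\Bigm|X^\top d_0\Big]\le2 .
\]
\end{assumption}

Let $r_n$ be the least squares entry in the last column of Table~\ref{tab}.

\begin{theorem}\label{thm:ls}
\begin{enumerate}
\item[(a)] Suppose that Assumptions~\ref{A} and~\ref{B} hold, and that either $s=p$ or Assumption~\ref{C} holds. If $\E|\xi|^{3/2}<\infty$, then $\|\hat d-d_0\|=O_p(V/n)$. Under \eqref{pareto}, $\|\hat d-d_0\|=O_p(r_n)$.
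\item[(b)] Under Assumptions~\ref{A}--\ref{C} and $\E|\xi|^{3/2}<\infty$, the penalized estimator with penalty $\kappa V_{\|d\|_0}$, $\kappa\ge\kappa_0$, also has error $O_p(V/n)$.
\item[(c)] Let $X\sim N(0,I_p)$, $d_0=e_1$, $s\ge2$ and $V\to\infty$. If $\E|\xi|^{3/2}=\infty$, then for every $A>0$,
\[
\liminf\P(\|\hat d-d_0\|>AV/n)\ge1/4.
\]
Under \eqref{pareto} with $\gamma\le3/2$, $\liminf\P(\|\hat d-d_0\|>cr_n)\ge1/4$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:minimax}(b), this shows that for a Gaussian design with $V\to\infty$, least squares is rate optimal if and only if $\E|\xi|^{3/2}<\infty$.

\paragraph{Proof idea:} A tilt by an angle $r$ costs about $nr$. It can capture a set of observations whose squared distances to the plane add up to about $r^2V$. The most profitable set consists of observations within distance $y|\xi_i|^{1/2}$, for a suitable $y$. Their errors add up to about $ny\E|\xi|^{3/2}$, which explains the exponent. The upper bound uses the contraction inequality. The lower bound captures the set with a thresholded linear combination of its covariates, similar to the estimator of \cite{PV}.

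\subsection{General designs}

\begin{theorem}\label{thm:worst}
Suppose that \eqref{pareto} holds.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{A}, $c_w\|\hat d-d_0\|\le\rho(\hat d)=O_p(\nu^{1-1/\gamma})$.
\item[(b)] If $s\ge4$, there are designs satisfying Assumption~\ref{A} at $d_0=e_1$, with absolute constants, for which $\liminf\P(\|\hat d-d_0\|>c\nu^{1-1/\gamma})>0$.
\end{enumerate}
\end{theorem}

For $s=p$ the exact worst-case rate is thus $(p/n)^{1-1/\gamma}$. The bound of \cite{MBR} exceeds it by a factor $p^{1/\gamma}$ and a logarithm.

\begin{remark}\label{rem}
Assumption~\ref{C} cannot be dropped from Theorem~\ref{thm:ls}(a) when $s<p$. For $s=2$, $p=n^3$ and every $\gamma>1$, there is a regular design for which least squares has error at least $cn^{1/\gamma-1}$ with probability bounded away from zero. The Huber estimator has error $O_p(n^{-1}\log n)$ there. We prove this after Theorem~\ref{thm:worst}.
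\end{remark}

The bounds carry over to the levels. Write $\phi(a)=\E[\ell(\xi+a)-\ell(\xi)]$.

\begin{corollary}\label{cor}
Let $\eps_n\to0$ be the rate for $\hat d$ in Theorem~\ref{thm:huber}, \ref{thm:ls}(a) or \ref{thm:worst}(a). For Huber losses assume $\phi(a)\ge ca^2$ near $0$, and for least squares assume $\E\xi^2<\infty$. Then $|\hat\alpha-\alpha_0|+|\hat\beta-\beta_0|=O_p(n^{-1/2}+\eps_n)$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

The design decides both the logarithmic factor and the value of a robust loss. Under the wedge assumption alone, the logarithm is necessary and every power tail slows least squares. For Gaussian designs the logarithm disappears, and robustness improves the rate exactly when $\E|\xi|^{3/2}=\infty$.

Some questions remain. We have not tracked the dependence on the jump $\Delta$. Our lower bounds for least squares concern the constrained estimator, and the one in Theorem~\ref{thm:ls}(c) is proved only for the Gaussian design. We also do not address computation.

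\appendix
\section{Proofs of the theorems}

\subsection{Preliminaries}

Let $S(d)=\{i:h_d(X_i)\ne h_{d_0}(X_i)\}$ and $\hat m=\|\hat d\|_0$. Let $\zeta_i=(1-2h_{d_0}(X_i))\xi_i$. By symmetry the $\zeta_i$ have the law of $\xi$ and are independent of the design. Since $U_m$ increases in $m$, both estimators satisfy
\begin{equation}\label{basic}
\mathcal L(\hat\theta)\le\mathcal L(\alpha,\beta,d_0)+\kappa(U_s-U_{\hat m})\qquad\text{for all }(\alpha,\beta)\in\Omega.
\end{equation}
For the constrained estimator this holds with any $\kappa\ge0$.

By Sauer's lemma, vectors supported on $k$ given coordinates induce on $N$ points at most
\begin{equation}\label{sauer}
\sum_{j\le k}\binom Nj\le\eps^{-k}e^{\eps N}\qquad(0<\eps\le1)
\end{equation}
partitions. In particular, $m$-sparse vectors generate at most $e^{2W_m}$ sets $S(d)$.

Under Assumption~\ref{B} put $Z=-X/(X^\top d_0)$. Almost surely, for all $u$,
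\[
\{i:Z_i^\top u>1\}\subset S(d_0+u)\subset\{i:Z_i^\top u\ge1\}.
\]
For every vector $w$ and every unit vector $d$,
\begin{equation}\label{Z}
\P(Z^\top w\ge1)\le4L\|w\|,\qquad\P\big(Z^\top(d-d_0)\ge2\big)\ge\tfrac12c_w\|d-d_0\|.
\end{equation}
The first bound is Assumption~\ref{B} in the direction $d_0+2w$. The second is Assumption~\ref{A} in the direction $d+d_0$, and is trivial for $d=-d_0$.

The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{levels}
Fix $\eta>0$ and let $\kappa\ge\kappa_0(\eta)$. Under Assumption~\ref{A}, the event $\mathcal E_\eta=\{|\hat\alpha-\alpha_0|\vee|\hat\beta-\beta_0|\le\eta\}$ has probability at least $1-Ce^{-t}$ in the setting of Theorem~\ref{thm:huber}, provided $\kappa U_s+t\le cn$. In the setting of Section~\ref{sec:ls} its probability tends to one.
\end{lemma}

\begin{lemma}\label{smooth}
Let $(Z_i,b_i)$ be any i.i.d.\ pairs with $b_i\ge0$, and let $J$ be a set of coordinates. Suppose $\E[(e^b-1)\one\{Z^\top w\ge1\}]\le\omega$ for all $w\in\R^J$ with $\|w\|\le2r$. Then, with probability at least $1-e^{-x}$,
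\[
\sup_{u\in\R^J,\ \|u\|\le r}\ \sum_ib_i\one\{Z_i^\top u\ge1\}\le2(n\omega+|J|+x).
\]
\end{lemma}

In particular, under Assumption~\ref{B}, with the same probability,
\begin{equation}\label{count}
\sup_{u\in\R^J,\ \|u\|\le r}\#\{i:Z_i^\top u\ge1\}\le C(nr+|J|+x).
\end{equation}

\begin{lemma}\label{drift}
Let $(X_i,w_i)$ be i.i.d.\ with $|w_i|\le B$ and $\E[w_i\mid X_i]\ge\mu>0$, and let $t\ge1$. With probability at least $1-Ce^{-t}$, the following hold for all unit vectors $d$, where $m=\|d\|_0$ and $C$ may depend on $B,\mu$.
\begin{enumerate}
\item[(a)] $\sum_{S(d)}w_i\ge\frac\mu2|S(d)|-C(W_m+t)$ and $n\rho(d)\le2|S(d)|+C(W_m+t)$.
\item[(b)] Under Assumptions~\ref{A} and~\ref{B}, $\sum_{S(d)}w_i\ge\frac\mu2|S(d)|+\frac{c_w\mu}{128}n\|d-d_0\|-C(V_m+V_s+t)$.
\end{enumerate}
\end{lemma}

For least squares, expanding the squares shows that on $\mathcal E_{\Delta/4}$,
\begin{equation}\label{ls}
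\mathcal L(\hat\alpha,\hat\beta,d)-\mathcal L(\hat\alpha,\hat\beta,d_0)=(\hat\alpha-\hat\beta)\Gamma(d),\qquad\Gamma(d)=\sum_{i\in S(d)}(\zeta_i+\mu_i).
\end{equation}
Here $\mu_i$ is $\alpha_0-(\hat\alpha+\hat\beta)/2$ or $(\hat\alpha+\hat\beta)/2-\beta_0$, according to the side of $X_i$. It lies in $[\Delta/4,\Delta]$ and does not depend on $d$. The constrained $\hat d$ minimizes $\Gamma$ over $s$-sparse vectors, so $\Gamma(\hat d)\le0$. We work on $\mathcal E_{\Delta/4}$ in all proofs about least squares.

\subsection{Proof of Theorem \ref{thm:huber}}

We may assume $\kappa U_s+t\le cn$, since otherwise the bounds are trivial. The loss is even, convex and Lipschitz. As $0$ is in the support of $\xi$, we have $\phi(a)>0$ for $a\ne0$. The variables $w_i=\ell(\zeta_i+\Delta)-\ell(\zeta_i)$ are bounded and have mean $\mu=\phi(\Delta)$. If $\eta$ is a small enough constant, then on $\mathcal E_\eta$ the Lipschitz property and \eqref{basic} give
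\[
\sum_{S(\hat d)}(w_i-\mu/4)\le\mathcal L(\hat\theta)-\mathcal L(\hat\alpha,\hat\beta,d_0)\le\kappa(U_s-U_{\hat m}).
\]
Apply Lemma~\ref{drift} and take $\kappa_0$ at least twice its constant. In case (a) we get $|S(\hat d)|+W_{\hat m}\le C(W_s+t)$, and then $n\rho(\hat d)\le C(W_s+t)$. In case (b) we get $|S(\hat d)|+n\|\hat d-d_0\|\le C(V_s+t)$. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

We write $d\propto(1,u)$ with $u\in\R^{p-1}$. On $\|u\|\le1$ the map $u\mapsto d$ is bi-Lipschitz with absolute constants. Let $\bar\Phi$ be the standard normal tail function.

\paragraph{Part (b).} By the Varshamov--Gilbert bound \cite[Lemma 4.10]{Ma} and a volume argument, the unit ball contains a $1/8$-separated set $\mathcal U$ of $(s-1)$-sparse vectors with $\log|\mathcal U|\ge\max\{\log16,cV_s\}$. Draw $u$ uniformly from $r\,\mathcal U$. Given the first coordinate $x_1$ of $X$, the label $h_d(X)$ differs from $h_{e_1}(X)$ with probability at most $\bar\Phi(|x_1|/r)$. Integrating the binary entropy of this number over $x_1$ shows that the conditional entropy of the label given $X$ is at most $Cr$. The mutual information between $u$ and the data is therefore at most $Cnr$, whatever the errors. Fano's inequality with $r=c\min\{1,V_s/n\}$ proves the claim.

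\paragraph{Part (a): construction.} By (b) we may assume that $p<n$ and that $n/s$ is large, since otherwise $W_s\le CV_s$. Let
\[
k=\lfloor(s-1)/3\rfloor,\qquad\eta=c_2(k/n)\log(n/k),\qquad\Lambda^2=4\log(1/\eta),\qquad\eps=\eta^2/(4k),
\]
where $c_2$ is a small constant. Then $\eta\asymp W_s/n$ is small.

Kashin's theorem \cite{Ka} gives an orthogonal $k\times k$ matrix $O$ such that $\|v\|_1+\|Ov\|_1\ge2c_K\sqrt k\|v\|$ for all $v$, with $c_K>0$ absolute. Let $a_1,\dots,a_{2k}$ be the rows of $\sqrt kI$ and $\sqrt kO$. The average of $(a_j^\top v)^2$ over $j$ is $\|v\|^2$. By the Paley--Zygmund inequality, at least a fraction $c_K^2/4$ of the indices satisfy $|a_j^\top v|\ge c_K\|v\|/2$. Fix an absolute constant $A$ with $(A-2)^{-2}\le c_K^2/8$. If $\|v\|\le1$, at most a fraction $c_K^2/8$ of the indices satisfy $|a_j^\top v|>A-2$.

Split the coordinates into blocks of sizes $1$, $k$, $2k$ and $p-1-3k$. The design is the equal mixture of three laws:
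\begin{enumerate}
\item[(i)] the second block is zero and all other coordinates are independent standard normal;
\item[(ii)] $X=(-\eta\Lambda,g,0,0)$, with $g\sim N(0,I_k)$;
\item[(iii)] $X=(-y^2,\,2ya_j/\eta,\,-e_j/\eps,\,0)$, with $j$ uniform on $\{1,\dots,2k\}$ and $y$ uniform on $[-A,A]$.
\end{enumerate}
For $v$ in the unit ball of $\R^k$, let $d_v\propto(1,\eta v,\eps z(v),0)$, where $z_j(v)=(a_j^\top v)^2-\eta^2$. This vector is $s$-sparse, and $\eps\|z(v)\|\le\eta^2$.

\paragraph{The wedge assumption holds at each $d_v$.} Component (i) gives $q=1/6$. It suffices to check the wedge inequality for $d\propto(1,u)$ with $u=(\eta v',u')$ and $\|u\|\le1$. Component (i) gives $\rho(d)\ge c\|u'-(\eps z(v),0)\|$. It remains to show $\rho(d)\ge c\eta\|v'-v\|$.

Suppose $4\le\|v'\|\le1/\eta$. Under (ii) the two labels differ with probability at least $\bar\Phi(\Lambda/\|v'\|)-\eta^2$. If $\|v'\|\ge\Lambda$, this is at least $0.1\ge0.1\eta\|v'\|$. Otherwise it is at least $\eta^{1/4}-\eta^2\ge\eta\Lambda\ge\eta\|v'\|$.

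Suppose $\|v'\|<4$. Under (iii), given $j$, the set $\{y:h_d=1\}$ is a possibly empty interval $I'$ centered at $f'=a_j^\top v'$. For $d_v$ it is $(f-\eta,f+\eta)$, where $f=a_j^\top v$. Put $\delta=\min\{\eta,|f'-f|\}$ and assume by symmetry that $f'>f$. Either $I'$ misses $(f-\eta,f-\eta+\delta)$, or by reflection about $f'$ it contains $(f+\eta,f+\eta+\delta)$. So when $|f|\le A-2$, the labels differ on a subset of $[-A,A]$ of length at least $\delta$. At least a fraction $c_K^2/8$ of the indices satisfy both $|f|\le A-2$ and $|f'-f|\ge c_K\|v'-v\|/2$. Hence $\rho(d)\ge c\eta\|v'-v\|$.

\paragraph{The lower bound.} Let $v,v'$ be independent and uniform on the unit ball. Let $\mathsf L_v$ be the likelihood ratio of the sample under $d_v$ with respect to $e_1$, and let $D_v=\{h_{d_v}\ne h_{e_1}\}$. Put $N=\#\{j:|a_j^\top(v-v')|\le2\eta\}$. Components (i) and (ii) each give $D_v$ mass at most $\eta^2$, so $\P(X\in D_v\cap D_{v'})\le2\eta^2+\eta N/k$. Since $n\eta^2\le k$,
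\[
(\E_{e_1}\mathsf L_v\mathsf L_{v'})^2=\big(1+(e^{\Delta^2}-1)\P(X\in D_v\cap D_{v'})\big)^{2n}\le e^{Ck+\lambda N},\qquad\lambda=Cc_2\log(n/k).
\]
Choose $c_2$ so that $\eta e^{2\lambda}\le1$. The density of $v$ is at most $C^k$ times that of $N(0,I_k/k)$. Under the latter law, each of the families $(a_j^\top v)_{j\le k}$ and $(a_j^\top v)_{j>k}$ is i.i.d.\ standard normal. The Cauchy--Schwarz inequality across the two families gives $\E e^{\lambda N}\le C^k(1+2\eta e^{2\lambda})^k\le(3C)^k$.

For any estimator $\tilde v$, the average probability $\pi$ of the event $\|\tilde v-v\|\le\delta$ satisfies
\[
\pi^2\le\E_{e_1}\Big(\E_v\big[\one\{\|\tilde v-v\|\le\delta\}\mathsf L_v\big]\Big)^2\le\E_{v,v'}\big[\one\{\|v-v'\|\le2\delta\}\,\E_{e_1}\mathsf L_v\mathsf L_{v'}\big]\le(2\delta)^{k/2}C^k .
\]
For a small constant $\delta$ we get $\pi\le1/2$. Finally, $\|\tilde d-d_v\|\le c\delta\eta$ implies $\|\tilde v-v\|\le\delta$ for $\tilde v=(\tilde d_2,\dots,\tilde d_{k+1})/(\eta\tilde d_1)$. \qed

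\subsection{Proof of Theorem \ref{thm:ls}}

Define
\[
T_r=\min\Big\{nr,\frac n{rV}\Big\},\qquad\Psi(r)=\sqrt{\frac V{nr}}\ \E\big[|\xi|\sqrt{|\xi|\wedge T_r}\big],\qquad Q(T)=\E\big[|\xi|^{3/2};|\xi|\le T\big].
\]
If $\E|\xi|^{3/2}<\infty$, then $\Psi(AV/n)\le CA^{-1/2}$.

Under \eqref{pareto} and for $T\ge1$, both $Q(T)$ and $\E[|\xi|\sqrt{|\xi|\wedge T}]$ have order $\log(eT)$ if $\gamma=3/2$, and order $T^{3/2-\gamma}$ if $\gamma<3/2$. In the latter case, for $V/n\le r\le4$,
\[
\Psi(r)\asymp\min\big\{\sqrt V(nr)^{1-\gamma},\ (V/n)^{\gamma-1}r^{\gamma-2}\big\}.
\]
Substituting $r_n$ gives, in all cases of \eqref{pareto},
\begin{equation}\label{psi}
\Psi(Ar_n)\le CA^{-c}\qquad(1\le A\le4/r_n).
\end{equation}
If also $\gamma\le3/2$ and $V\to\infty$, then for fixed $A\ge1$ and large $n$, the radius $R=r_n/A$ satisfies
\begin{equation}\label{Q}
R\ge V/n,\qquad\sqrt{V/(nR)}\,Q(T_R)\ge cA^c .
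\end{equation}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{heavy}
Assume the design conditions of Theorem~\ref{thm:ls}(a), and let $0<\eps<1$. For all large enough constants $B$, the variables $a_i=|\xi_i|\one\{|\xi_i|>B\}$ satisfy
\[
\P\Big(\sup_{\|d\|_0\le s,\ \|d-d_0\|\le r}\ \sum_{i\in S(d)}a_i>\eps nr\Big)\le C\sqrt{\Psi(r)}\qquad\text{for all }r>0 .
\]
\end{lemma}

\paragraph{Part (a).} Apply Lemma~\ref{drift}(b) to $w_i=\zeta_i\one\{|\zeta_i|\le B\}+\Delta/4$. Put $c_1=c_w\Delta/512$, which does not depend on $B$. By \eqref{basic} and \eqref{ls}, outside an event of probability $Ce^{-t}+o(1)$,
\begin{equation}\label{main}
\tfrac\Delta8|S(\hat d)|+c_1n\|\hat d-d_0\|\le\sum_{S(\hat d)}a_i+C(V_{\hat m}+V+t)+\frac{\kappa(V-V_{\hat m})}{\hat\alpha-\hat\beta}.
\end{equation}
For the constrained estimator take $\kappa=0$ and use $V_{\hat m}\le V$. Choose $B$ by Lemma~\ref{heavy} with $\eps\le c_1/4$. Outside the exceptional event of that lemma at radius $r'$, the inequalities $r'/2<\|\hat d-d_0\|\le r'$ force $nr'\le C(V+t)$. Hence for $nr\ge C(V+t)$,
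\[
\P(\|\hat d-d_0\|>r)\le o(1)+Ce^{-t}+C\sum_{j\ge1:\ 2^jr\le4}\sqrt{\Psi(2^jr)} .
\]
Take $r=AV/n$ or $r=Ar_n$, and let $A$ and then $t$ be suitably large.

\paragraph{Part (b).} Put $M=1\wedge|X^\top d_0|$, so that $\P(M\le x)\le Cx$. For $\|w\|\le2r$, Assumption~\ref{C} gives $\P(Z^\top w\ge1\mid M)\le2e^{-M^2/(4L^2r^2)}$. Apply Lemma~\ref{smooth} with $b=a\one\{M>4Lr\sqrt a\}$. Since $e^b-1\le ae^{M^2/(16L^2r^2)}$, we may take $\omega=Cr\E a$.

Take a union bound over supports and over the radii $r=2^jA/n$, $j\ge1$. With probability at least $1-Ce^{-t}$, for all these radii and all $d$ with $\|d-d_0\|\le r$,
\[
\sum_{S(d)}a_i\le Cnr\E a+C(V_{\|d\|_0}+V+t+j)+\sum_{i=1}^na_i\one\{M_i\le4Lr\sqrt{a_i}\}.
\]
The last sum has mean at most $Cnr\E a^{3/2}$. Choose $B$ so that this bound and $Cnr\E a$ are both at most $c_1nr/16$. By truncation at $nr$ and Chebyshev's inequality, the last sum exceeds $c_1nr/8$ with probability at most
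\[
Cnr\,\E[\sqrt a;a>nr]+C(nr)^{-1}\E[a^{5/2};a\le nr].
\]
The sum of these bounds over $j$ is at most $C\E[a^{3/2}\min\{1,a/A\}]$, which tends to $0$ as $A\to\infty$. Insert the result in \eqref{main}. For $\kappa_0$ large the terms in $V_{\hat m}$ are absorbed, and the term $Cj$ is absorbed by $nr=2^jA$. We obtain $n\|\hat d-d_0\|\le A+C(V+t)$.

\paragraph{Part (c).} We prove that, for constants $c_*,\delta>0$,
\begin{equation}\label{claim}
V/n\le R\le1\ \text{ and }\ nR/V\le c_*Q(T_R)^2\quad\Longrightarrow\quad\P(\|\hat d-d_0\|>\delta R/2)\ge0.29-o(1).
\end{equation}
If $\E|\xi|^{3/2}=\infty$ and $R=AV/n$, then $T_R\to\infty$, so the hypothesis eventually holds. Under \eqref{pareto} it holds for $R=r_n/A$ with $A$ large, by \eqref{Q}. Thus \eqref{claim} implies (c).

Write $d\propto(1,u)$. In this part put $M_i=|X_{i1}|$, $g_i=-\operatorname{sign}(X_{i1})(X_{i2},\dots,X_{ip})$ and $a_i=\max\{-\zeta_i,0\}$. The variables $\zeta_i,M_i,g_i$ are independent, and $g_i$ is standard normal. Observation $i$ lies in $S(u)$ if $g_i^\top u>M_i$, and only if $g_i^\top u\ge M_i$.

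Set $B=nR/V$ and $r=\delta R$ with $\delta\le1$. If $\|\hat d-d_0\|\le r/2$, then $\hat u$ is $(s-1)$-sparse and $\|\hat u\|\le r$. We will find a sparse $w$ that does better than every such vector. The constants are chosen in the order $K,\delta,c_*$.

\emph{Step 1: the gain within radius $r$.} Apply Lemma~\ref{smooth} to $Z_i=g_i/M_i$, using $\P(g^\top w\ge M\mid M)\le e^{-M^2/(2\|w\|^2)}$. Use the weights $(a/B)\one\{a\le B\}$ and $\one\{a>B\}M^2/(16r^2)$ at radius $r$. For both, $n\omega\le Cnr/B\le CV$. Use also the weight $1$ at radius $R$, and take a union bound over supports. With probability at least $0.99$, all $(s-1)$-sparse $u$ with $\|u\|\le r$ satisfy
\[
\sum_{i\in S(u),\,a_i\le B}a_i\le C_1nR,\qquad\sum_{i\in S(u),\,a_i>B}M_i^2\le C_1r^2V,
\]
and all those with $\|u\|\le R$ satisfy $|S(u)|\le C_1nR$. Here $C_1$ does not depend on $K,\delta,c_*$.

Let $S^*$ maximize $\sum_Sa_i$ among the sets $S\subset\{i:a_i>B\}$ with $\sum_SM_i^2\le C_1r^2V$. It depends only on $(\zeta_i,M_i)_{i\le n}$. On the event above,
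\begin{equation}\label{inside}
\Gamma(u)\ge-\sum_{S^*}a_i-C_1nR\qquad\text{for all $(s-1)$-sparse $u$ with }\|u\|\le r .
\end{equation}
For $a_i>B$ put $\lambda_i=\log(ea_i/B)$, so that $1\le\lambda_i^{3/2}\le2a_i/B$. Then
\[
\sum_{S^*}\lambda_i\le\frac\delta{r^2}\sum_{S^*}M_i^2+\sum_{i:\,a_i>B}\lambda_i\one\{M_i^2\le r^2\lambda_i/\delta\}.
\]
The last sum has mean at most $Cnr/(B\sqrt\delta)=C\sqrt\delta V$. So $\sum_{S^*}\lambda_i\le C\sqrt\delta V$ with probability at least $0.99$.

\emph{Step 2: further outliers.} There is an absolute $c_0>0$ with the following property. With probability at least $0.99$, the $s-1$ largest coordinates in absolute value of a standard normal vector in $\R^{p-1}$ have norm at least $c_0\sqrt V$. To see this, take the maximum in each of $s-1$ disjoint blocks of equal size.

Let $y^2=c_0^2RV/(16Kn)$ and
\[
I=\{i:0<a_i\le T_R,\ \ y\sqrt{a_i}/2\le M_i\le y\sqrt{a_i}\}.
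\]
Since $y\sqrt{T_R}\le1$, the sum $\sum_Ia_i$ has mean at least $0.1\,nyQ(T_R)\ge cnR/\sqrt{Kc_*}$. Its variance is at most $nR$ times its mean, and $nR\ge1$. For small $c_*$ it therefore exceeds $3KnR$ with probability at least $0.99$. For small $\delta$,
\[
\sum_{I\cap S^*}a_i\le4C_1r^2V/y^2\le KnR.
\]
As each term is at most $nR$, we can choose $I_1\subset I\setminus S^*$, depending only on $(\zeta_i,M_i)_{i\le n}$, with $KnR\le\sum_{I_1}a_i\le2KnR$. Then $\sum_{I_1}M_i^2\le c_0^2R^2V/8$.

\emph{Step 3: the competitor.} Put $b_i=2M_i+R\sqrt{2\lambda_i}$ on $S^*$, $b_i=2M_i$ on $I_1$, and $b_i=0$ elsewhere. For small $\delta$ the bounds above give $\|b\|\le c_0R\sqrt V$ and $\sum_{S^*}\lambda_i\le V$.

Given $(\zeta_i,M_i)_{i\le n}$, the vector $G=\sum_ib_ig_i/\|b\|$ is standard normal. Let $w$ maximize $G^\top w$ among $(s-1)$-sparse vectors of norm $R$. Then $G^\top w\ge c_0R\sqrt V\ge\|b\|$ with probability at least $0.99$. Condition on such a $G$. Each $g_i^\top w$ is then normal with mean $b_iG^\top w/\|b\|\ge b_i$ and variance at most $R^2$. This has two consequences.
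\begin{itemize}
\item An index $i\in S^*$ is missed by $S(w)$ with probability at most $e^{-\lambda_i}\le B/a_i$. The sum of $a_i$ over missed indices has mean at most $B|S^*|\le nR$. It is at most $100nR$ with probability at least $0.99$.
\item An index $i\in I_1$ lies in $S(w)$ with probability at least $1/2$. Hence $\sum_{I_1\cap S(w)}a_i\ge KnR/4$ with probability at least $1/3$.
\end{itemize}
If $\zeta_i>0$, then $g_i$ is conditionally independent of $w$, and $i\in S(w)$ with probability $\bar\Phi(M_i/R)$. By Markov's inequality, $\sum_{S(w)}\max\{\zeta_i,0\}\le C_2nR$ outside an event of probability $0.01$, where $C_2$ depends only on $\E|\xi|$.

All these events occur together with probability at least $0.97(1/3-0.01)-0.02>0.29$. On their intersection,
\[
\Gamma(w)\le-\sum_{S^*}a_i+\big(100+C_2+\Delta C_1-K/4\big)nR .
\]
For $K$ large this is strictly below the bound \eqref{inside}, which proves \eqref{claim}. \qed

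\subsection{Proof of Theorem \ref{thm:worst}}

\paragraph{Part (a).} Let $T=\nu^{-1/\gamma}$, $\zeta_i'=\zeta_i\one\{|\zeta_i|\le T\}$ and $\lambda=\frac{\gamma-1}{2\gamma}T^{-1}\log(1/\nu)$, so that $\lambda\to0$. By symmetry,
\[
\E e^{-\lambda\zeta'}\le1+\E[\lambda^2\xi^2;|\xi|\le1/\lambda]+e^{\lambda T}\lambda^\gamma=1+o(\lambda).
\]
The middle term is $o(\lambda)$ by dominated convergence. For the last, $e^{\lambda T}\lambda^{\gamma-1}\le C\nu^{(\gamma-1)/(2\gamma)}\log^{\gamma-1}(1/\nu)\to0$. Hence $\E e^{-\lambda(\zeta'+\Delta/8)}\le1$ for large $n$.

Condition on the design and take a union bound over the at most $e^{2W_s}$ sets $S(d)$. With probability at least $1-e^{-W_s}\to1$, each of them satisfies $\sum_{S(d)}(\zeta_i'+\Delta/8)\ge-3W_s/\lambda$. Since $\Gamma(\hat d)\le0$,
\[
\tfrac\Delta8|S(\hat d)|\le3W_s/\lambda+\sum_i|\xi_i|\one\{|\xi_i|>T\}=O_p(n\nu^{1-1/\gamma}).
\]
The second inequality of Lemma~\ref{drift}(a) completes the proof.

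\paragraph{Part (b): construction.} We first find $k\asymp n\nu$ and vectors $\varphi_{g,l}\in\R^{p-2}$ of norm at most one, for $g\le k$ and $l\le N=\lceil n/k\rceil$. We call $g$ the group of the pair $(g,l)$. The required property is this: for every set $\mathcal A$ with at most one pair from each group, there are $b\in\R$ and an $(s-2)$-sparse $v$ such that $b+\varphi_{g,l}^\top v>0$ exactly when $(g,l)\in\mathcal A$. Note that $n\nu\ge s$.

If $n\nu\le16s$, let $k=\lfloor(s-2)/2\rfloor$. As in \cite{MN} we use the moment curve: $\varphi_{g,l}$ is a common multiple of $(t,t^2,\dots,t^{2k},0,\dots,0)$ at distinct points $t=t_{g,l}$. The polynomial $\eps-\prod_{\mathcal A}(t-t_{g,l})^2$, with $\eps$ small, gives $b$ and $v$.

If $n\nu>16s$, then $n\nu\log(e/\nu)=s\log(ep/s)$. Let $j=\lfloor n\nu/(8s)\rfloor$ and $k=(s-2)j\in[n\nu/32,n\nu/8]$. For large $n$,
\[
j\log(N+1)\le\tfrac14\log(ep/s)\le\log\lfloor(p-2)/(s-2)\rfloor .
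\]
Divide the groups into $s-2$ batches of $j$ groups each. Give each batch its own $(N+1)^j$ coordinates, one for each selection of at most one pair from each of its groups. Let $\varphi_{g,l}$ be a common multiple of the indicator of the selections that contain $(g,l)$. Then a vector $v$ with one nonzero coordinate per batch cuts out $\mathcal A$.

Let $r=\delta\nu^{1-1/\gamma}$ for a small constant $\delta$. The design is the equal mixture of $N(0,I_p)$ and the uniform law on the \emph{atoms} $(-r,1,\varphi_{g,l})$. The Gaussian half ensures Assumption~\ref{A}.

\paragraph{The criterion near $d_0$.} If $\|d-e_1\|\le r/4$, every atom has negative inner product with $d$. So $S(d)$ contains only Gaussian observations. Since $V/n\le\nu\log(e/\nu)$, Table~\ref{tab} shows that $r/r_n\to\infty$. Thus $\Psi(r/4)\to0$ by \eqref{psi}, and $nr/V\to\infty$. The Gaussian observations form a subset of a Gaussian sample of size $n$. Apply Lemma~\ref{heavy} to the large errors and \eqref{count} to the rest. With probability tending to one, $\Gamma(d)\ge-Cnr$ for all such $s$-sparse $d$, where $C$ does not depend on $\delta$.

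\paragraph{A better direction.} Let $T=(n/k)^{1/\gamma}$. Call an observation \emph{extreme} if it is on an atom and $\zeta_i\le-T$. This has probability between $k/(8n)$ and $k/(4n)$. Call it \emph{good} if, in addition, it is the only extreme observation in its group and the only observation on its atom. Given that it is extreme, these conditions fail with probabilities at most $1/4$ and $1/2$. The number of good observations is at most $k$ and has mean at least $k/32$. So it is at least $k/64$ with probability at least $1/64$.

Take $b,v$ for the set of good atoms, and let $d'\propto(1,r+\eps b,\eps v)$ with $\eps$ small. Then $d'$ is $s$-sparse, $\|d'-e_1\|\le2r$, and the only non-Gaussian observations in $S(d')$ are the good ones. The Gaussian observations are conditionally independent of $d'$. By Markov's inequality they contribute at most $Cnr$ to $\Gamma(d')$, outside an event of probability $1/128$. With probability at least $1/128$, therefore,
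\[
\Gamma(d')\le-k(T-\Delta)/64+Cnr .
\]
Since $kT\asymp n\nu^{1-1/\gamma}$, for small $\delta$ this is below the value of $\Gamma$ at every $s$-sparse $d$ within $r/4$ of $e_1$. \qed

\paragraph{Proof of Remark \ref{rem}.} Let $r=\delta n^{1/\gamma-1}$ and use the atoms $-re_1+e_j$, $2\le j\le p$, as a single group. If $\|d-e_1\|\le1/2$, at most $4\|d-e_1\|^2/r^2$ atoms change side. Since $r^2p\to\infty$, Assumption~\ref{B} holds. Also $r/r_n\to\infty$, because $V\asymp\log n$. The last two paragraphs now apply with $k=1$, $N=p-1$ and $d'\propto e_1+2re_j$, where $j$ indexes the good atom. \qed

\subsection{Proof of Corollary \ref{cor}}

The proofs above give $|S(\hat d)|=O_p(n\eps_n)$. For least squares, the sum of $\xi_i$ over the part of $S(\hat d)$ on either side of the true plane is also $O_p(n\eps_n)$. In Theorem~\ref{thm:ls}(a) this follows from Lemma~\ref{heavy}. In Theorem~\ref{thm:worst}(a) it follows from the same union bound, applied to $\pm\xi_i$ on each side.

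Let $e=|\hat\alpha-\alpha_0|+|\hat\beta-\beta_0|$. The inequality $\mathcal L(\hat\theta)\le\mathcal L(\alpha_0,\beta_0,\hat d)$ then gives $\mathcal L(\hat\alpha,\hat\beta,d_0)\le e\,O_p(n\eps_n)$. On each side of the plane,
\[
\sup_x\Big|\sum_i\big(\ell'(\xi_i+x)-\E\ell'(\xi+x)\big)\Big|=O_p(\sqrt n).
\]
This is the Dvoretzky--Kiefer--Wolfowitz inequality when $\ell'$ is bounded and monotone, and Chebyshev's inequality for least squares. Integrating in $x$ gives $\mathcal L(\hat\alpha,\hat\beta,d_0)\ge cne^2-e\,O_p(\sqrt n)$, and the claim follows. \qed

\section{Proofs of supplementary lemmas}\label{app}

\subsection{Proof of Lemma \ref{levels}}

We may assume $\eta<\Delta/2$. Fix $\eps<q\phi(\eta)/6$ and condition on the design. For a Huber loss, the summands of $\mathcal L$ are bounded and Lipschitz in $(\alpha,\beta)$. Use Hoeffding's inequality, a fixed fine net of $\Omega$, a union bound over supports, and \eqref{sauer} with a small constant. With probability at least $1-Ce^{-t}$, for all $\theta$,
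\[
\sum_i\phi\big(f_{\theta_0}(X_i)-f_\theta(X_i)\big)\le\mathcal L(\theta)+\eps n+C_\eps(V_{\|d\|_0}+t).
\]
For least squares, first replace $\xi_i$ by $\xi_i\one\{|\xi_i|\le B\}$. For a large constant $B$, this changes $\mathcal L$ uniformly by at most $\eps n$ with probability tending to one. Then argue in the same way with $t=\sqrt n$.

By \eqref{basic} with $\kappa\ge C_\eps$, the left side at $\hat\theta$ is at most $3\eps n$. With probability at least $1-2e^{-qn/8}$, each side of the true plane holds at least $qn/2$ observations. If neither $\hat\alpha$ nor $\hat\beta$ were within $\eta$ of $\alpha_0$, the left side would be at least $qn\phi(\eta)/2>3\eps n$. The same applies to $\beta_0$. The orderings $\hat\alpha>\hat\beta$ and $\alpha_0>\beta_0$ determine which estimate is close to which level. \qed

\subsection{Proof of Lemma \ref{smooth}}

Let $F(w)=\sum_ib_i\one\{Z_i^\top w\ge1\}$. Then $\E e^{F(w)}\le e^{n\omega}$ on the ball of radius $2r$ in $\R^J$. By Markov's inequality, with probability at least $1-e^{-x}$ the average of $e^F$ over this ball is at most $e^{n\omega+x}$.

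If $\|u\|\le r$, the ball of radius $r$ about $u$ is a subset of relative volume $2^{-|J|}$. Every halfspace containing $u$ contains at least half of this smaller ball, so the average of $F$ over it is at least $F(u)/2$. Jensen's inequality gives $e^{F(u)/2}\le2^{|J|}e^{n\omega+x}$. \qed

\subsection{Proof of Lemma \ref{drift}}

By Hoeffding's lemma, $\E[e^{-\mu(w-\mu/2)/B^2}\mid X]\le1$. So for any family $\mathcal S$ of index sets determined by the design, with probability at least $1-e^{-x}$,
\begin{equation}\label{chern}
\sum_Sw_i\ge\tfrac\mu2|S|-\tfrac{B^2}\mu(\log|\mathcal S|+x)\qquad\text{for all }S\in\mathcal S.
\end{equation}

\paragraph{Part (a).} The first inequality follows from \eqref{chern} with $x=t+m$. For the second, use the relative deviation bound \cite[Theorem 5.1]{BBL}. It states that, for a class of sets with growth function $\Pi$, with probability at least $1-e^{-x}$ every set $D$ in the class satisfies
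\[
P(D)-P_n(D)\le2\sqrt{P(D)\big(\log\Pi(2n)+x+\log4\big)/n}.
\]
Here $\log\Pi(2n)\le3W_m$, and we again take $x=t+m$.

\paragraph{Part (b).} Fix a set $J$ of $k$ coordinates containing the support of $d_0$, a radius $r$, and $\eps\in(0,1/4)$. Let $\mathcal U$ be the set of $u=d-d_0$ such that $d$ is a unit vector supported on $J$ and $r/2<\|u\|\le r$. Take an $\eps r$-net $\mathcal N\subset\mathcal U$ with $|\mathcal N|\le(3/\eps)^k$. For $u\in\mathcal U$ with nearest net point $v$, define
\[
I^-_v=\{i:Z_i^\top v\ge2\},\qquad I^+_v=\{i:Z_i^\top v\ge\tfrac12\},\qquad E_u=\{i:|Z_i^\top(u-v)|\ge\tfrac12\}.
\]
Then
\[
I_v^-\setminus E_u\subset S(d)\cap I_v^+,\qquad S(d)\setminus I_v^+\subset E_u.
\]
Apply \eqref{count} at radii $2r$ and $2\eps r$. Apply also the bound $\E e^{-Y}\le e^{-\E Y/2}$, valid for binomial $Y$, together with \eqref{Z}. With probability at least $1-3e^{-x}$, for all $u\in\mathcal U$,
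\[
|I_v^+|\le C(nr+k+x),\qquad|E_u|\le C(\eps nr+k+x),\qquad|I_v^-|\ge\tfrac18c_wnr-k\log(3/\eps)-x .
\]
Let $\mathcal S$ be the family of the sets $S(d)\cap I_v^+$. By \eqref{sauer}, $\log|\mathcal S|\le2k\log(3/\eps)+\eps\max_v|I_v^+|$. Hence \eqref{chern} gives, with probability at least $1-4e^{-x}$,
\begin{align*}
\sum_{S(d)}w_i&\ge\tfrac\mu2\big(|I_v^-|-|E_u|\big)-\tfrac{B^2}\mu(\log|\mathcal S|+x)-B|E_u|\\
&\ge\Big(\frac{c_w\mu}{16}-C\eps\Big)nr-C_\eps(k+x).
\end{align*}
The constant multiplying $\eps$ does not depend on $\eps$. Fix $\eps$ so that the coefficient of $nr$ is at least $c_w\mu/32$.

Now take a union bound over $r=2^j/n$, $j\ge1$, and over the supports of $d$ of each size $m$. Use $k\le m+s$ and $x=t+j+V_m+m$, and note that $C_\eps j\le c_w\mu2^j/64+C$. For $\|d-d_0\|\le1/n$, use $\sum_{S(d)}w_i\ge-B|S(d)|$ and \eqref{count} instead. We obtain, for all $d$,
\[
\sum_{S(d)}w_i\ge\frac{c_w\mu}{64}n\|d-d_0\|-C(V_m+V_s+t).
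\]
Applying this to the variables $w_i-\mu/2$ proves (b). \qed

\subsection{Proof of Lemma \ref{heavy}}

We first define a margin $M=M(X)\in(0,1]$ with two properties. Let $\sigma_i$ be independent random signs. For all $x>0$ and all weights $b_i=b(\xi_i,M_i)$, we require
\begin{equation}\label{margin}
\P(M\le x)\le Cx,\qquad\E\sup_{\|u\|_0\le2s,\ \|u\|\le1}\Big|\sum_i\sigma_ib_iM_iZ_i^\top u\Big|\le C\sqrt V\Big(\E\sum_ib_i^2\Big)^{1/2}.
\end{equation}
Under Assumption~\ref{C}, take $M=1\wedge|X^\top d_0|$. Conditionally on the $\xi_i$ and $M_i$, the vector $\sum_i\sigma_ib_iM_iZ_i$ is centered and sub-Gaussian with parameter $C\|b\|$. A net of the sparse unit vectors then gives \eqref{margin}.

If $s=p$, take $M=1\wedge\sqrt p/\|Z\|$. The second bound follows from $\|MZ\|\le\sqrt p$. For the first, let $x<1$ and let $w\sim N(0,x^2I_p/p)$ be independent of $X$. By \eqref{Z},
\[
\bar\Phi(1)\P(M\le x)\le\P(Z^\top w\ge1)\le4Lx.
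\]

Now let $\bar a_i=a_i\wedge nr$ and $\tau_i=\sqrt{rV\bar a_i/n}$. By the definition of $\Psi$, we have $\E[a(1\wedge\tau)]\le r\Psi(r)$. Let $\psi(x)=\min\{1,(2x-1)_+\}$, and set
\[
G_1=\sum_ia_i\one\{M_i\le\tau_i\},\qquad G_2=\sup_{\|u\|_0\le2s,\ \|u\|\le r}\ \sum_i\bar a_i\one\{M_i>\tau_i\}\,\psi(Z_i^\top u).
\]
If $G_2<nr$, no index with $a_i>nr$ and $M_i>\tau_i$ belongs to any of the sets $S(d)$ in the lemma. The supremum in the lemma is then at most $G_1+G_2$.

By \eqref{margin}, $\E G_1\le Cnr\Psi(r)$. For fixed $u$, the sum defining $G_2$ has mean at most $8Lnr\E a$ by \eqref{Z}. This is at most $\eps nr/2$ once $B$ is large. The function $\psi$ is $2$-Lipschitz and vanishes at $0$. Symmetrization, the contraction inequality \cite[Theorem 4.12]{LT} and \eqref{margin} give
\[
\E(G_2-\eps nr/2)_+\le Cr\sqrt V\big(n\,\E[\bar a^2M^{-2};M>\tau]\big)^{1/2}.
\]
The first part of \eqref{margin} implies $\E[M^{-2};M>\tau\mid\xi]\le C\tau^{-1}\one\{\tau<1\}$. Also $\bar a^2/\tau=\bar a\tau\,n/(rV)$. The last display is therefore at most $Cnr\sqrt{\Psi(r)}$. Markov's inequality, applied to $G_1$ and to $(G_2-\eps nr/2)_+$, proves the lemma when $\Psi(r)\le1$. Otherwise the bound is trivial. \qed

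\begin{thebibliography}{99}
\bibitem{BL} M.-F. Balcan and P. Long. Active and passive learning of linear separators under log-concave distributions. \emph{COLT}, 2013.
\bibitem{BBL} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 2005.
\bibitem{HW} Q. Han and J. A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} 47, 2019.
\bibitem{Han} S. Hanneke. Refined error bounds for several learning algorithms. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{Kang} C. Kang, H. Cho, R. Song, M. Banerjee, E. B. Laber and M. R. Kosorok. Inference for change-plane regression. arXiv:2206.06140.
\bibitem{Ka} B. S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41, 1977.
\bibitem{KL} A. Kontorovich and K. G. Larsen. A fine-grained understanding of uniform convergence for halfspaces. arXiv:2605.06004.
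\bibitem{KP} A. K. Kuchibhotla and R. K. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. arXiv:1909.02088.
\bibitem{LST} J. Langford and J. Shawe-Taylor. PAC-Bayes and margins. \emph{NIPS}, 2002.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{Ma} P. Massart. \emph{Concentration Inequalities and Model Selection}. Springer, 2007.
\bibitem{MN} P. Massart and \'E. N\'ed\'elec. Risk bounds for statistical learning. \emph{Ann. Statist.} 34, 2006.
\bibitem{MBR} D. Mukherjee, M. Banerjee and Y. Ritov. On robust learning in the canonical change point problem under heavy tailed errors in finite and growing dimensions. arXiv:2105.11591.
\bibitem{PV} Y. Plan and R. Vershynin. Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. arXiv:1202.1212.
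\bibitem{Zh} N. Zhivotovskiy. Optimal learning via local entropies and sample compression. arXiv:1706.01124.
\bibitem{ZH} N. Zhivotovskiy and S. Hanneke. Localization of VC classes: beyond local Rademacher complexities. arXiv:1606.00922.
\end{thebibliography}
\end{document}
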